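\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\ov}{\overline}

\title{Distinguishing division algebras by curves and surfaces}
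\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over every field the splitting fields of transcendence degree at most two determine the subgroup
generated by a Brauer class, whereas infinitely many classes can share all their splitting fields of
transcendence degree at most one. We also prove that for every field $k$ of characteristic not $2$, a
quaternion division algebra over $k(t)$ is determined by its maximal subfields, and that in every larger
degree infinitely many division algebras over a suitable $K(t)$ share their maximal subfields.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Amitsur \cite{Ami}, two Brauer classes with the same splitting fields generate the same
subgroup of the Brauer group. The proof uses function fields of Severi-Brauer varieties, whose transcendence
degree grows with the index, and finite splitting fields are not enough even over $\Q$. It is therefore natural
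to ask for the smallest $d$ such that Amitsur's theorem holds, over all fields, for splitting fields of
transcendence degree at most $d$. We show that the answer is $2$. Curves fail in a strong sense: any class of
index greater than $2$ and prime to the characteristic becomes, over a suitable extension preserving its index,
one of infinitely many classes that no finite extension and no curve can tell apart. Quaternion algebras behave
differently, and a closer look at the reason shows that they are determined by their maximal subfields over
$k(t)$, with no assumption on $k$ beyond $\cha k \neq 2$.

The first problem was studied by Krashen and Lieblich \cite{KL}. They proved that transcendence degree $3$
suffices, that transcendence degree $2$ leaves only finitely many possibilities, and that infinitely many
classes of period at least $3$ can share their finite splitting fields and their splitting curves of genus at
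most $1$. This left the values $d = 1, 2, 3$ possible. For the second problem, recall that the \emph{genus} of
a division algebra is the set of classes of division algebras with the same maximal subfields. It can be
nontrivial, and even infinite, for quaternion algebras \cite{GS,Mey}. Rapinchuk and Rapinchuk \cite{RR} proved
that quaternion algebras over $k(t)$ have trivial genus \emph{provided} that those over $k$ do. Related results
are in \cite{GS,KM,CRR1}, and constant algebras over finitely generated $k$ are treated in
\cite[Theorem~1.5]{CRR2}. The question whether a quaternion algebra over some $k(t)$ can have nontrivial genus
is recalled in the recent paper \cite{Tik2}. We answer it in the negative.

Our method starts from an idea of Krashen and McKinnie \cite{KM}. They move a Brauer class from a curve to its
Jacobian, make it constant on a cover, and use the origin of the Jacobian to check that no constant class has
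been lost. We apply this to the class on the Jacobian that obstructs a Poincar\'e bundle, and make it equal to
a constant \emph{chosen in advance}. The curve is then forced to split that constant. That nothing is lost
follows from evaluation at the origin, together with a lower bound for the order of the obstruction
(Proposition~\ref{order}). Iterating generic constructions to obtain indistinguishable algebras is a known
device \cite{GS,Mey,Tik1,KMRRS}. The new point is a step that works for curves of every genus. The result on
surfaces is a short application of known specialization theorems for Picard groups. For quaternion algebras we
again begin as in \cite{KM}, with a curve that has a point of odd degree. When there is no such curve, we use
the parity of the genus instead.

\section{Statement of main results}

Throughout, a \emph{curve} or a \emph{surface} over a field is smooth, projective and geometrically connected.
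We write $\Br(F/k)$ for the kernel of $\Br(k) \to \Br(F)$.

\begin{defn}
For $\alpha \in \Br(k)$ and $d \geq 0$, let $\|\alpha\|_d$ be the set of classes in $\Br(k)$ that are split by
exactly the same extensions of $k$ of transcendence degree at most $d$ as $\alpha$.
\end{defn}

Thus $\|\alpha\|_0$ is the set studied in \cite{KM}. Each $\|\alpha\|_d$ contains the generators of the cyclic
group $\langle\alpha\rangle$, and all its members have the same index.

\begin{thm}\label{main}
Let $k$ be a field and $\alpha \in \Br(k)$.
\begin{enumerate}
\item The set $\|\alpha\|_2$ consists of the generators of $\langle\alpha\rangle$.
\item If $\ind\alpha \leq 2$, then $\|\alpha\|_1 = \{\alpha\}$.
\item If $\ind\alpha$ is greater than $2$ and not divisible by $\cha k$, there is an extension $K/k$,
preserving the period and index of $\alpha$, such that $\|\alpha_K\|_1$ contains infinitely many classes of
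that period and index.
\end{enumerate}
\end{thm}

\begin{rem}
Part (2) is classical and is included to show that the bound on the index in (3) is sharp. Part (3) applies to
classes of period $2$ and index at least $4$. We do not treat in (3) the classes whose index is divisible by
the characteristic.
\end{rem}

The map $\Br(K) \to \Br(K(t))$ is injective and preserves indices, and a finite extension of $K(t)$ has
transcendence degree $1$ over $K$. Part (3) therefore has the following consequence.

\begin{cor}\label{infinite genus}
For every $n > 2$ there are a field $K$ and infinitely many pairwise nonisomorphic central division algebras of
degree $n$ over $K(t)$ with the same finite splitting fields, and hence the same maximal subfields. If $n$ is a
power of $2$, they can be taken to have period $2$.
\end{cor}

In degree $2$ the opposite is true.

\begin{thm}\label{quaternion}
Let $k$ be any field of characteristic not $2$. Two quaternion division algebras over $k(t)$ with the same
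maximal subfields are isomorphic.
\end{thm}

Theorem~\ref{main} rests on two results, one about curves and one about surfaces.

\begin{thm}[Split one more class]\label{one more}
Let $K$ be a field, $p \neq \cha K$ a prime, and $L/K$ a finite separable extension. Let $F$ be either $L$ or
the function field of a curve over $L$. Assume that $F$ splits a class $\beta \in \Br(K)$ whose index is
divisible by $p$, and by $4$ if $p = 2$. Then for every $c \in \Br(K)[p]$ there is a smooth geometrically
integral $K$-variety $V$ such that
\begin{enumerate}
\item $F(V)$ splits $c$,
\item $V$ has a point over every extension of $K$ that splits $c$, and
\item $\Br(K) \to \Br(K(V))$ is injective.
\end{enumerate}
\end{thm}

\begin{thm}[Split nothing more]\label{surface}
For every field $k$ and every $\alpha \in \Br(k)$ there is a surface $S$ over $k$ with
$\Br(k(S)/k) = \langle\alpha\rangle$.
\end{thm}

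Theorems~\ref{one more}, \ref{surface} and~\ref{quaternion} are proved in Sections~\ref{jacobians},
\ref{surfaces} and~\ref{hyperelliptic}. We first deduce Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{main}]
If $\beta \in \|\alpha\|_2$, then Theorem~\ref{surface} gives $\beta \in \langle\alpha\rangle$ and
$\alpha \in \langle\beta\rangle$. This proves (1). For (2), the function field of the conic attached to
$\alpha$ splits only $0$ and $\alpha$, and the members of $\|\alpha\|_1$ have the same index as $\alpha$.

For (3), choose a prime $p$ dividing $\ind\alpha$, with $4 \mid \ind\alpha$ if $p = 2$. This is possible
because $\ind\alpha > 2$. Let $\Omega_0 = k(x_1, \dots, x_p, y_1, y_2, \dots)$ be purely transcendental over
$k$, let $\sigma$ permute the $x_i$ cyclically and fix the $y_j$, and put $K_0 = \Omega_0^\sigma$. Let
$N \subset \Br(K_0)[p]$ be generated by the cyclic algebras $(\Omega_0/K_0, \sigma, y_j)$. Their residues at
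the $y_j$-adic valuations show that they are independent. So $N$ is infinite, and it is split by $\Omega_0$. We
will enlarge $K_0$ until the classes $\alpha + c$, $c \in N$, cannot be distinguished.

Call a pair of fields $K \subset \Omega$ extending $K_0 \subset \Omega_0$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $N \to \Br(K)$ is injective, and
\item[(b)] every multiple of $\alpha$ has the same index over $\Omega$ as over $k$.
\end{enumerate}
The pair $K_0 \subset \Omega_0$ is admissible. Admissibility is preserved by unions of chains. It is also
preserved by taking perfect closures, since $\cha k$ does not divide $\ind\alpha$.

Given an admissible pair, call $F/K$ \emph{relevant} if $F$ is a finite separable extension of $K$ or the
function field of a curve over one, and $F$ splits $\alpha + c'$ for some $c' \in N$. Since
$(\alpha + c')_\Omega = \alpha_\Omega$, the index of $(\alpha + c')_K$ is a multiple of $\ind\alpha$. So
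Theorem~\ref{one more} applies to a relevant $F$ and any $c \in N$, and gives a variety $V$. The pair
$K(V) \subset \Omega(V)$ is again admissible. Indeed, (a) follows from \ref{one more}(3). By
\ref{one more}(2), $V_\Omega$ has a smooth rational point, so by the Lang-Nishimura lemma a generalized
Severi-Brauer variety over $\Omega$ with an $\Omega(V)$-point has an $\Omega$-point. This gives (b).

Now well-order the pairs $(F, c)$, where $F$ runs over the isomorphism classes of relevant extensions of $K$
and $c \in N$. Treat them in turn, taking unions at limit ordinals. Each field $E$ reached in this way is
regular over $K$, so $\Frac(F \otimes_K E)$ is a relevant extension of $E$, and it is to this extension that we
apply the preceding step. We end with an admissible pair $K' \subset \Omega'$, with $K'/K$ regular, such that
\begin{equation}\label{round}
\Frac(F \otimes_K K') \text{ splits } N \text{ for every relevant } F/K.
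\end{equation}

Define $K_{i+1} \subset \Omega_{i+1}$ inductively as the perfect closures of $K_i' \subset \Omega_i'$, and from
now on let $K \subset \Omega$ be the union of these pairs. It is admissible. Suppose that $F/K$ has
transcendence degree at most $1$ and splits $\alpha + c'$ for some $c' \in N$. Choose an $F$-point of a
Severi-Brauer variety over $K_0$ with class $\alpha + c'$, and let $B_i$ and $B$ be the subalgebras of $F$
generated over $K_i$ and over $K$ by its coordinates in an affine chart. For large $i$ we have
$B = B_i \otimes_{K_i} K$. The field $F_i = \Frac B_i$ is then finitely generated of transcendence degree at
most $1$ over the perfect field $K_i$, and it splits $\alpha + c'$. So it is relevant. As $F$ contains
$\Frac(F_i \otimes_{K_i} K_i')$, it splits $N$ by \eqref{round}, and therefore it splits $\alpha + c$ for every
$c \in N$.

Hence the infinitely many classes $(\alpha + c)_K$ all lie in $\|\alpha_K\|_1$. They are killed by the period
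of $\alpha$ and restrict to $\alpha_\Omega$, so by (b) they have the period of $\alpha$. They have the index of
$\alpha_K$, which by (b) is that of $\alpha$.
\end{proof}

\section{Splitting Brauer classes via Jacobians}\label{jacobians}

For a smooth projective geometrically integral variety $X$ over a field $L$, the Leray spectral sequence and
the injectivity of $\Br(X) \to \Br(L(X))$ give an exact sequence
\begin{equation}\label{leray}
\Pic(X) \longrightarrow \Pic_{X/L}(L) \overset{\delta}{\longrightarrow} \Br(L(X)/L) \longrightarrow 0,
\end{equation}
in which $\delta$ is compatible with pullback.

Let $C$ be a curve of genus $g$ over $L$. We write $\Pic^d$ for the degree $d$ component of its Picard scheme
and $J = \Pic^0$. The stack $\ms P^d$ of line bundles of degree $d$ on $C$ is a $\Gm$-gerbe over $\Pic^d$. With
the appropriate sign convention, its fiber over a point $\xi$, defined over any extension of $L$, has class
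$\delta(\xi)$. We denote the class of $\ms P^0$ by
\[\delta_C \in \Br(J).\]
It has finite order and vanishes at the origin. Its role in the study of relative Brauer groups goes back to
Lichtenbaum \cite{Lic}; see also \cite{CK}.

We use the following standard facts about sheaves on a $\Gm$-gerbe of class $\gamma$; see \cite{Lie}. Sheaves
of weight $0$ descend to the base. A line bundle of weight $m$ exists if and only if $m\gamma = 0$. If the base
is a field, the rank of a vector bundle of weight $e$ is divisible by $\ind(e\gamma)$.

\subsection{Bound the order}

The proof of the next result uses the twisted Poincar\'e bundle on $\Pic^1 \times J$, which is familiar from
derived equivalences for torsors under abelian varieties \cite{AKW}.

\begin{prop}[The class on the Jacobian is nontrivial]\label{order}
Let $p \neq \cha L$ be a prime. Suppose that $L(C)$ splits a class $\gamma \in \Br(L)$ whose index is divisible
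by $p$, and by $4$ if $p = 2$. Then $p$ divides the order of $\delta_C$.
\end{prop}

\begin{proof}
By \eqref{leray}, $\gamma$ is the class of the fiber $\ms G$ of $\ms P^d$ over some point of $\Pic^d(L)$. The
cohomology groups along $C$ of the tautological line bundle on $\ms G \times C$ are vector bundles of weight
$1$ on $\ms G$. By Riemann-Roch, $\ind\gamma$ divides $d + 1 - g$. Every closed point of $C$ splits $\gamma$,
so $\ind\gamma$ also divides the degree $2g - 2$ of a canonical divisor. The hypothesis now gives
\[p \mid g - 1, \qquad p \mid d.\]
In particular $e = 2 - g$ is prime to $p$.

Let $\ms D$ be the determinant of cohomology. It is a line bundle of weight $i + 1 - g$ on $\ms P^i$. The line
bundle
\[\langle a, b \rangle = \ms D(a \otimes b) \otimes \ms D(a)^{-1} \otimes \ms D(b)^{-1}\]
on $\ms P^i \times \ms P^j$ therefore has weight $j$ in $a$ and weight $i$ in $b$.

Suppose that the order $m$ of $\delta_C$ is prime to $p$, and choose a line bundle $\ms M$ of weight $m$ on
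$\ms P^0$. Writing $(\xi, \eta, \zeta)$ for a point of $\ms G \times \ms P^1 \times \ms P^0$, put
\[\ms N = \langle \xi, \eta \rangle^{e} \otimes \ms D(\eta)^{-d} \otimes
\langle \eta, \zeta \rangle^{m} \otimes \ms M(\zeta)^{-1}.\]
Its weights in the three variables are $e$, $ed - de = 0$ and $m - m = 0$. So $\ms N$ descends to
$\ms G \times \Pic^1 \times J$, and its cohomology groups along $\Pic^1 \times J$ are vector bundles of weight
$e$ on $\ms G$. Thus the Euler characteristic $\chi(\ms N)$ is divisible by $\ind(e\gamma)$, and hence by $p$.

We now compute over $\ov L$. Rigidifying line bundles along a point of $C(\ov L)$ splits all the gerbes,
compatibly with tensor product, and the same point identifies each $\Pic^i$ with $J$. On each $\Pic^i$ the
bundle $\ms D^{-1}$ is then algebraically equivalent to a theta divisor, which we use to identify $J$ with its
dual. It follows that $\langle \xi, \eta \rangle$ is algebraically trivial, and that
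$\langle \eta, \zeta \rangle$ is algebraically equivalent to the inverse of the Poincar\'e bundle. The
homomorphism from $J \times J$ to its dual attached to $\ms N$ is therefore
\[\phi_{\ms N} = \begin{pmatrix} d & -m \\ -m & v \end{pmatrix}\]
for some $v \in \End(J_{\ov L})$. Since $p \mid d$ and $p \nmid m$, it is injective on $p$-torsion. So it is an
isogeny of degree prime to $p$. But $\deg \phi_{\ms N} = \chi(\ms N)^2$ by \cite[\S16]{Mum}, a contradiction.
\end{proof}

\begin{rem}\label{even genus}
The condition at $2$ cannot be dropped. If $C$ has even genus and a closed point of degree $2$, then $\ms P^0$
carries line bundles of weights $1 - g$ and $2$, so $\delta_C = 0$. This special behavior in even genus
suggests the argument of Section~\ref{hyperelliptic}.
\end{rem}

\subsection{Prescribe the constant}

\begin{lem}[Make it equal to $c$]\label{prescribe}
Let $L/K$ be a finite separable extension and $J$ an abelian variety over $L$, possibly of dimension $0$. Let
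$\Delta \in \Br(J)$ have order $m$ and vanish at the origin. Let $c \in \Br(K)$ satisfy $m[L:K]\,c = 0$. Then
there is a smooth geometrically integral $K$-variety $V$ such that
\begin{enumerate}
\item $\Delta(\xi) = c_{L(V)}$ for some $\xi \in J(L(V))$,
\item $V$ has a point over every extension of $K$ that splits $c$, and
\item $\Br(K) \to \Br(K(V))$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
By Gabber's theorem \cite[Theorem~4.2.1]{CTS} there is a Severi-Brauer scheme $P \to J$ with class
$\Delta - c$. Form the Weil restrictions
\[V = R_{L/K} P, \qquad R = R_{L/K} J.\]
Over a separable closure these are products of conjugates of $P$ and of $J$, so they are smooth and
geometrically integral. The natural morphism $V_L \to P$ gives an $L(V)$-point of $P$, and its image $\xi$ in
$J$ satisfies (1). If $\Omega/K$ splits $c$, then the fiber of $P$ over the origin, which has class $-c_L$, has
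a point over $L \otimes_K \Omega$. Since $V(\Omega) = P(L \otimes_K \Omega)$, this proves (2).

For (3), let $\eta : R_L \to J$ be the natural morphism and put
\[\theta = \cores_{R_L/R}(\eta^*\Delta) \in \Br(R).\]
The generic fiber of $V \to R$ is the Weil restriction, along the field extension $L(R)/K(R)$, of a
Severi-Brauer variety with class $\eta^*\Delta - c$. Geometrically it is a product of projective spaces which
the Galois group permutes transitively. The invariant part of its Picard group is generated by
$\calO(1, \dots, 1)$, whose obstruction is, up to sign, the corestriction of that class. By \eqref{leray}, or
by \cite{MT}, the group $\Br(K(V)/K(R))$ is generated by $\theta - [L:K]c$.

Suppose that $\gamma \in \Br(K)$ is split by $K(V)$. Then for some integer $r$ we have
$\gamma = r(\theta - [L:K]c)$ in $\Br(K(R))$, and hence in $\Br(R)$. The class $\theta$ vanishes at the origin
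of $R$. Evaluating there gives
\[\gamma = -r[L:K]\,c, \qquad\text{and therefore}\qquad r\theta = 0.\]
Write $L \otimes_K L = L \times L'$, where the first factor is given by multiplication. For an $L$-scheme $T$
we have $R(T) = J(T) \times J(T \otimes_L L')$. Taking $T = J$, the element $(\mathrm{id}, 0)$ defines a
$K$-morphism $i : J \to R$. Corestriction commutes with base change and $\Delta$ vanishes at the origin, so
$i^*\theta = \Delta$. Thus $r\Delta = 0$. Hence $m$ divides $r$, and $\gamma = 0$.
\end{proof}

These two results combine to give Theorem~\ref{one more}.

\begin{proof}[Proof of Theorem~\ref{one more}]
If $p$ divides $[L:K]$, apply Lemma~\ref{prescribe} with $J = \Spec L$ and $\Delta = 0$. Then $L(V)$ already
splits $c$.

If $p$ does not divide $[L:K]$, the indices of $\beta$ and $\beta_L$ have the same $p$-part. So $F \neq L$,
that is, $F = L(C)$ for a curve $C$, and by Proposition~\ref{order} the order of $\delta_C$ is divisible by
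$p$. Apply Lemma~\ref{prescribe} to the Jacobian of $C$ and $\Delta = \delta_C$. Then $c_{L(V)} = \delta(\xi)$,
and by \eqref{leray} this class is split by $L(V)(C) = F(V)$.

In both cases, properties (2) and (3) are those of the lemma.
\end{proof}

\section{Distinguishing Brauer classes via surfaces}\label{surfaces}

Terasoma \cite{Ter} used Hilbert's irreducibility theorem to find complete intersections over $\Q$ with the
smallest possible Picard number. We apply his method inside a Severi-Brauer variety. We need the following
published results, which together cover all characteristics.

\begin{enumerate}
\item[(A)] Let $S$ be a smooth complete intersection surface in projective space over an algebraically closed
field. Then $\Pic(S)/\Z\,\calO(1)$ is torsion free \cite[Exp.~XI, Th\'eor\`eme~1.8]{SGA7}. If $S$ is the
geometric generic complete intersection of hypersurfaces of given degrees, all at least $4$, then $S$ has
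Picard number $1$ \cite[Exp.~XIX, \S1]{SGA7}.
\item[(B)] Let $U$ be a smooth geometrically connected variety over a finitely generated field $k_1$, let
$\mathcal S \to U$ be smooth and projective, and let $\ell \neq \cha k_1$ be a prime. Let $G$ be the image of
$\pi_1(U)$ acting on $H^2(-, \Q_\ell(1))$ of a geometric fiber. If the absolute Galois group of a closed point
$u \in U$ has open image in $G$, then the geometric fiber at $u$ has the same Picard number as the geometric
generic fiber. This is due to Andr\'e \cite[\S5]{And} in characteristic $0$ and to Ambrosi \cite{Amb} in
positive characteristic.
\end{enumerate}

\begin{lem}[Keep the Picard group]\label{picard}
Let $X$ be a Severi-Brauer variety of dimension at least $3$ over an infinite finitely generated field $k_1$.
There is a surface $S \subset X$ such that $\Pic_{X/k_1} \to \Pic_{S/k_1}$ is an isomorphism.
\end{lem}

\begin{proof}
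Let $\dim X = n - 1$. Geometrically $X$ is $\PP^{n-1}$ and $\omega_X^{-1}$ is $\calO(n)$, with $n \geq 4$. In
the affine space of $(n-3)$-tuples of sections of $\omega_X^{-1}$, let $U$ be the dense open subset of tuples
that cut out a smooth surface, and let $\mathcal S \to U$ be the resulting family. By (A), its geometric
generic fiber has Picard number $1$.

The group $G$ in (B) is a compact $\ell$-adic Lie group, so its Frattini subgroup $\Phi$ is open
\cite[\S10.6]{Ser}. The quotient $G/\Phi$ defines a connected finite \'etale Galois cover of $U$. The field
$k_1$ is Hilbertian \cite[Theorem~13.4.2]{FJ}, so this cover has connected fiber over some $u \in U(k_1)$. The
Galois group of $u$ then surjects onto $G/\Phi$, and hence onto $G$. By (B), the surface $S = \mathcal S_u$ has
geometric Picard number $1$. Since $H^1(S, \calO_S) = 0$, its Picard scheme is \'etale, and by (A) the group
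$\Pic(S_{\ov k_1})$ is freely generated by $\calO(1)$. The same is true for $X$, and the lemma follows.
\end{proof}

An isomorphism of Picard schemes persists over every extension of $k_1$. This is what allows us to treat
arbitrary fields.

\begin{thm*}[\ref{surface}]
For every field $k$ and every $\alpha \in \Br(k)$ there is a surface $S$ over $k$ with
$\Br(k(S)/k) = \langle\alpha\rangle$.
\end{thm*}

\begin{proof}
If $\alpha = 0$, take $S = \PP^2_k$. Otherwise represent $\alpha$ by an algebra of degree at least $4$, and
descend this algebra to a finitely generated subfield $k_1 \subset k$. The field $k_1$ is infinite, since its
Brauer group is nonzero. Let $X$ be the Severi-Brauer variety over $k_1$, and take $S \subset X$ as in
Lemma~\ref{picard}. Applying \eqref{leray} to $X_k$ and to $S_k$ gives $\Br(k(S)/k) = \Br(k(X)/k)$. The latter
group is $\langle\alpha\rangle$ by \cite{Ami}.
\end{proof}

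\section{Distinguishing quaternion algebras via hyperelliptic curves}\label{hyperelliptic}

In this section $\cha k \neq 2$ and $F = k(t)$. For a closed point $x \in \PP^1_k$ we write $F_x$ for the
completion, $\calO_x$ for its valuation ring, $v_x$ for the valuation and $\pi$ for a uniformizer. We call $x$
\emph{odd} if its residue field $\kappa(x)$ has odd degree over $k$. Principal divisors have degree $0$, so
\begin{equation}\label{product}
\sum_{x \text{ odd}} v_x(f) \equiv 0 \pmod 2 \qquad \text{for all } f \in F^*.
\end{equation}

A quaternion algebra over $F_x$ is of one of three kinds. It is split, or it is an unramified division algebra,
or it is $(a, \pi)$ for some nonsquare unit $a$ and some uniformizer $\pi$. In the last case its residue is the
class of $a$. We say that a quaternion algebra $D$ over $F$ is \emph{inert at odd points} if
$D_x = D \otimes_F F_x$ is an unramified division algebra for every odd $x$.

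\subsection{Make the difference constant}

The first assertion of the next lemma is known \cite{GS,RR}. The second uses the observation of
\cite[Lemma~3.1]{KM} that a curve with a rational point splits no constant class, here with points of odd
degree.

\begin{lem}[Reduce to inert algebras]\label{inert}
Let $D$ and $D'$ be quaternion division algebras over $F$ with the same maximal subfields. Then
$[D] + [D'] = c_F$ for some $c \in \Br(k)[2]$. If $c \neq 0$, then $c_F$ is the class of a quaternion algebra
$D''$, and $D$, $D'$ and $D''$ are all inert at odd points.
\end{lem}

\begin{proof}
Let $\Sigma_x \subset F_x^*/F_x^{*2}$ be the set of classes of $u^2$, for $u$ an invertible pure quaternion in
$D_x$. Square classes are open, so each of these classes is attained by some $u \in D$. Hence $D$ and $D'$ have
the same set $\Sigma_x$.

If $D_x$ is split, $\Sigma_x$ contains every class. If $D_x$ is an unramified division algebra, all classes in
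$\Sigma_x$ have even valuation. If $D_x = (a, \pi)$ is ramified, then $\Sigma_x$ is the set of classes
represented by $\langle a, \pi, -a\pi \rangle$. It contains a class of odd valuation, and its only class of
even valuation is $a \neq 1$. So $\Sigma_x$ determines both the kind of $D_x$ and its residue. Thus
$[D] + [D']$ is unramified on $\PP^1_k$, and it is constant by Faddeev's exact sequence \cite[6.9.3]{GiSz}.

Assume that $c \neq 0$. Every maximal subfield $E$ of $D$ splits $c$. So the residue field of every place of
$E$ over a closed point of $\PP^1_k$ splits $c$. Taking a place over $\infty$, we see that $c$ has index $2$,
which gives $D''$. No extension of odd degree splits $c$, so $D''$ is inert at odd points.

Finally, let $x$ be odd. If $D_x$ were not an unramified division algebra, $\Sigma_x$ would contain a class of
odd valuation, and some maximal subfield $E$ of $D$ would be ramified at $x$. Then $\kappa(x)$ would split $c$,
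which is impossible. The same applies to $D'$.
\end{proof}

\subsection{Compare parities}

Suppose that $D$ is inert at odd points and that $F(\sqrt h)$ is a maximal subfield of $D$. For odd $x$ the
integer $v_x(h)$ is even, and $F_x(\sqrt h)$ is an unramified quadratic field extension of $F_x$. Define
\[\varepsilon(h) = \sum_{x \text{ odd}} \frac{v_x(h)}{2} \in \Z/2\Z.\]
This has a geometric meaning. Write $\operatorname{div}(h) = B + 2Z$ with $B$ reduced and effective. If
$F(\sqrt h)$ is the function field of a curve of genus $g$ over $k$, then $\deg B = 2g + 2$, and so
$\varepsilon(h) \equiv \deg Z \equiv g + 1$.

\begin{lem}[Both parities occur]\label{both}
If $D$ is inert at odd points, then $\varepsilon$ takes both values on the maximal subfields of $D$.
\end{lem}

\begin{proof}
Fix a standard basis $i, j, ij$ of the pure quaternions in $D$. For odd $x$, let $\Lambda_x$ be the lattice of
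pure quaternions in the maximal order of $D_x$. That order reduces modulo $\pi$ to a division algebra, so $u^2$
is a unit for every $u \in \Lambda_x \setminus \pi\Lambda_x$. For the other closed points, let $\Lambda_x$ be
the $\calO_x$-span of $i, j, ij$. All but finitely many of the $\Lambda_x$ are spanned by this basis, so they
define a vector bundle $\mathcal E$ of rank $3$ on $\PP^1_k$.

The bundle $\mathcal E$ is a direct sum of line bundles, so $\mathcal E(n\infty)$ has a nowhere vanishing
section for every large $n$. Such a section is a pure quaternion $u \in D$ with $v_\infty(u^2) = -2n$ and
$v_x(u^2) = 0$ at every other odd point. Hence $\varepsilon(u^2) \equiv n \pmod 2$.
\end{proof}

\begin{lem}[Common subfields have one parity]\label{one}
Let $D$, $D'$ and $D''$ be quaternion algebras over $F$, all inert at odd points, with
$[D] + [D'] + [D''] = 0$. Then $\varepsilon(h)$ has the same value for all quadratic extensions $F(\sqrt h)$
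that embed in all three algebras.
\end{lem}

\begin{proof}
Write $D \otimes D' \otimes D'' = \End_F(W)$, with $\dim W = 8$. The tensor product of the three canonical
involutions is symplectic \cite[Proposition~2.23]{KMRT}, so it is adjoint to a nondegenerate alternating form
$\omega$ on $W$.

Let $x$ be odd. The tensor product of the maximal orders of $D_x$, $D'_x$ and $D''_x$ is an Azumaya algebra
over $\calO_x$. It therefore equals $\End(M_x)$ for a lattice $M_x \subset W \otimes F_x$, and every lattice
that it preserves is a multiple of $M_x$. This order is stable under the involution, so it preserves the dual
lattice of $M_x$. Hence there is an integer $e_x$ such that $\pi^{-e_x}\omega$ is a perfect pairing on $M_x$.
We fix $\omega$, the $M_x$ and the $e_x$ once and for all.

Now let $u \in D$, $u' \in D'$ and $u'' \in D''$ be pure quaternions with square $h$. They act on $W$ as
commuting operators. Put
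\[\iota = \tfrac14 \left(1 + \frac{uu'}{h}\right)\left(1 + \frac{uu''}{h}\right).\]
This is a self-adjoint idempotent commuting with $u$, and its image is the subspace on which $u = u' = u''$.
Over $\ov F$, the space $W$ is a tensor product of three planes, on which $u$, $u'$ and $u''$ respectively act
with eigenvalues $\pm\sqrt h$. So $\iota W$ has dimension $2$. Choose a nonzero $z \in \iota W$. Since $h$ is
not a square, $z$ and $uz$ form a basis of $\iota W$, and
\[f = \omega(z, uz) \in F^*.\]

Let $x$ be odd and put $s = v_x(h)/2$. The elements $\pi^{-s}u$, $\pi^{-s}u'$ and $\pi^{-s}u''$ are units in
the three maximal orders. So $\iota$ preserves $M_x$, and $\iota M_x$ is an orthogonal direct summand of $M_x$.
In particular $\pi^{-e_x}\omega$ is perfect on it. Moreover, $\iota M_x$ is a module of rank one over
$\calO_x[\pi^{-s}u]$, the valuation ring of the unramified extension $F_x(\sqrt h)$. Since $\pi$ is a
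uniformizer of this ring, the module is generated by $\pi^{-r}z$ for some integer $r$. It then has the
$\calO_x$-basis $\pi^{-r}z,\ \pi^{-r-s}uz$, and perfectness gives
\[v_x(f) = e_x + 2r + s.\]

Thus $v_x(h)/2 \equiv v_x(f) + e_x \pmod 2$ at every odd point. In particular $e_x$ is odd for only finitely
many $x$. Summing over the odd points and using \eqref{product}, we find that $\varepsilon(h)$ is the number of
these points modulo $2$. This number does not depend on $h$.
\end{proof}

The last two lemmas are incompatible when all maximal subfields are shared, which gives the remaining theorem.

\begin{thm*}[\ref{quaternion}]
Let $k$ be any field of characteristic not $2$. Two quaternion division algebras over $k(t)$ with the same
maximal subfields are isomorphic.
\end{thm*}

\begin{proof}
Let $D$ and $D'$ be the two algebras, and suppose that they are not isomorphic. By Lemma~\ref{inert} there is a
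quaternion algebra $D''$ with $[D] + [D'] + [D''] = 0$, and all three algebras are inert at odd points. Every
maximal subfield of $D$ splits $D'$, hence splits $D''$, and so embeds in all three. By Lemma~\ref{one},
$\varepsilon$ is constant on the maximal subfields of $D$. This contradicts Lemma~\ref{both}.
\end{proof}

\end{document}
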